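\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\eq}[1]{eq.~\eqref{eq:#1}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ord}[1]{{\mathcal O}(#1)}
\newcommand{\cusp}{\Gamma_{\rm cusp}}
\newcommand{\tc}{\tau^{\rm c}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Fragmentation with a Cut on Thrust: \\ The Endpoint Region at N$^3$LL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hadron with energy fraction $z$ can only appear in an event with thrust $T\geq z$. Existing resummed predictions for $e^+e^-\to\text{dijet}+h$ expand in $\tau=1-T$ at fixed $z$. They do not resum the terms suppressed by powers of $\tau/(1-z)$, although this ratio is of order one for the cuts used at B-factories. We derive a factorization theorem that includes all of these terms. It consists of the known leading-power formula, evaluated at $z/T$ instead of $z$, times one new soft factor. We calculate this factor analytically at two loops. This gives the joint resummation of thrust and threshold logarithms at next-to-next-to-next-to-leading logarithmic order (N$^3$LL), with the full dependence on the ratio of the two variables. The kinematic endpoint and the inclusive spectrum are reproduced without tuning any scales. At large $z$ we obtain predictions for the efficiency of the cut and for the mean thrust that do not involve fragmentation functions.
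\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The fragmentation function (FF) $D_j^h(z,\mu)$ describes how a parton $j$ produces a hadron $h$ with a fraction $z$ of its energy. B-factory data are particularly valuable at large $z$, where Belle has measured pion and kaon spectra up to $z=0.98$~\cite{Belle13}. On the $\Upsilon(4S)$ resonance, $B$ decays are suppressed by a cut $\tau=1-T\leq\tc\approx0.2$~\cite{Belle08} on the thrust
\begin{equation}
T=\max_{\hat t}\frac{\sum_i|\hat t\cdot\vec p_i|}{\sum_i|\vec p_i|}\,.
\end{equation}
Hadron spectra have also been measured in bins of thrust~\cite{Belle19}. To use such data one needs the correlation between $\tau$ and $z$.

This correlation was calculated by Jain, Procura, Shotwell and Waalewijn~\cite{JPSW}, using the fragmenting jet functions of refs.~\cite{PS,JPW} and the threshold resummation of ref.~\cite{PW}. Their prediction is accurate to next-to-next-to-leading logarithmic order (NNLL) and is matched to next-to-leading order (NLO). The quark fragmenting jet function has since been obtained at two loops~\cite{RW}. The framework has also been extended to the transverse momentum of the hadron, with $z$ treated as a quantity of order one~\cite{MRW,BS,DGSW}. Threshold logarithms have been resummed without a measurement of thrust in related observables~\cite{KSZ,Kaufmann,Kim}, and fixed-order predictions for hadrons inside jets have reached NNLO~\cite{Bonino}.

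To our knowledge, all resummed predictions that depend on both $\tau$ and $z$ assume $\tau\ll1-z$. For the $N$th moment in $z$ this means $N\tau\ll1$. However, the moments and cuts tabulated in ref.~\cite{JPSW} have $0.45\leq N\tc\leq1.6$. That paper includes the powers of $N\tau$ at first order in $\alpha_s$, models the endpoint $\tau=1-z$ through its choice of scales, and points out that the region of large $\tau$ and large $z$ is not under control.

Here we remove the restriction $N\tau\ll1$. Let $c_j(M,N)$ be the known leading-power coefficient, where $M$ is the Laplace variable conjugate to $\tau$. In terms of $\hat z=z/T$, our main result is
\begin{equation}\label{eq:main}
\int\!\df\tau\,e^{-M\tau}\int_0^1\!\df\hat z\,\hat z^{N-1}\frac{\df^2\sigma^h}{\df\tau\,\df\hat z}
=\cR\Big(\frac NM\Big)\sum_jc_j(M,N)\,D_j^h(N)\,\Big[1+{\mathcal O}\Big(\frac1M\Big)\Big]\,.
\end{equation}
It holds for $M\gg1$, uniformly in $2\leq N\lesssim M$. Here and below, error estimates are understood up to logarithms. The new factor $\cR$ is independent of the hadron and of the renormalization scale,
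\begin{equation}
\cR(x)=1+\frac{\alpha_sC_F}{\pi}\big[\zeta_2-\Li_2(1-x)\big]+\ord{\alpha_s^2}\,.
\end{equation}
Its two-loop term is given in \eq{R}, and is the one ingredient of \eq{main} that was missing for N$^3$LL. The strategy of joining factorization theorems for different hierarchies follows refs.~\cite{PWZ,LWZ}. The closest analogue of our soft function is the one for thrust and transverse momentum, which was obtained at one loop in refs.~\cite{MRW,DGSW}.

In sec.~\ref{sec:calc} we derive \eq{main} and state the two-loop result. Sec.~\ref{sec:res} converts it into a formula for the cross section with a cut and discusses checks. Predictions that can be tested without FFs are given in sec.~\ref{sec:test}, and we conclude in sec.~\ref{sec:conc}. The two-loop calculation is contained in app.~\ref{app:soft}, the evolution in app.~\ref{app:rg}, and the inversion of $\cR$ in app.~\ref{app:kernel}.

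\section{Calculating correlations between thrust and $z$ near the endpoint}
\label{sec:calc}

We neglect masses and assume $\tau Q\gg\Lambda_{\rm QCD}$, where $Q$ is the center-of-mass energy. We write $a_s=\alpha_s/(4\pi)$, $\bar N=Ne^{\gamma_E}$, $\bar M=Me^{\gamma_E}$, and $\cusp=\Gamma_0a_s+\Gamma_1a_s^2+\dots$, with
\begin{equation}
\Gamma_0=4C_F\,,\qquad
\Gamma_1=C_F\Big[C_A\Big(\frac{268}9-8\zeta_2\Big)-\frac{80}9T_Fn_f\Big]\,,\qquad
\beta_0=\frac{11}3C_A-\frac43T_Fn_f\,.
\end{equation}
Thrust is unchanged by collinear splittings, so the cross section is a convolution of FFs with $\overline{\rm MS}$-subtracted partonic cross sections. It is therefore enough to study a tagged parton in dimensional regularization. For $\tau\to0$ at fixed $z$, the Laplace and Mellin transform of the partonic cross section is~\cite{JPSW,PS,JPW}
\begin{equation}\label{eq:LP}
c_j(M,N)=\sum_q\sigma_0^q\,H(Q^2)\,J(M)\,S_T(M)\,\big[\cJ_{qj}(M,N)+\cJ_{\bar qj}(M,N)\big]\,.
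\end{equation}
Here $\sigma_0^q$ is the Born cross section, $H$ the hard function, $J$ the inclusive jet function and $S_T$ the thrust soft function. The matching coefficients $\cJ_{ij}$ of the fragmenting jet function are normalized to $\delta_{ij}$ at tree level. We suppress the dependence on $\mu$.

Let $n$ be the light-like vector along the tagged parton, and let $k^+=n\cdot k$ and $k^-=\bar n\cdot k$, with $n\cdot\bar n=2$. All soft functions in this paper are matrix elements of the same two Wilson lines,
\begin{equation}\label{eq:Sdef}
S[\omega]=\frac1{N_c}\sum_X{\rm tr}\,\big|\langle X|{\rm T}\,Y_{\bar n}^\dagger Y_n|0\rangle\big|^2\prod_{i\in X}e^{-\omega(k_i)/Q}\,,
\end{equation}
and differ only in the weight:
\begin{equation}\label{eq:weights}
S_T:\ \omega=M\min(k^+,k^-)\,,\qquad
S_c:\ \omega=Nk^-+Mk^+\,,\qquad
S:\ \omega=Nk^-+(M-N)\min(k^+,k^-)\,.
\end{equation}
The function $S_c$ is the large-$N$ limit of $\cJ_{qq}$. Indeed, for $z\to1$ the radiation inside the jet couples eikonally to the tagged quark. If its total momentum is $K$, the squared jet mass is $QK^+$ and $1-z=K^-/Q$. The flavor-changing coefficients require a soft quark and are suppressed by $1/N$. The corresponding relation for beam functions was established in refs.~\cite{LMT,BEMT}.

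We now turn to the region $\tau\sim1-z\sim\lambda\ll1$. Momentum conservation gives exactly
\begin{equation}
1-z=\frac1Q\sum_{i\neq{\rm tagged}}k_i^-\,.
\end{equation}
Using the tagged direction as a trial thrust axis shows that $T\geq z$. Every other particle has $k^-\lesssim\lambda Q$, so there is no energetic radiation collinear to $n$, and the virtual corrections in that sector are scaleless. Radiation with $k^-\sim\lambda Q$ and $k^+\ll\lambda Q$ does not affect thrust. It is scaleless too, and is accounted for by the FF. Besides the hard region, this leaves
\begin{equation}
\bar n\text{-collinear}:\ (k^+,k^-,k_\perp)\sim Q(1,\lambda,\sqrt\lambda)\,,\qquad
\text{soft}:\ (k^+,k^-,k_\perp)\sim Q(\lambda,\lambda,\lambda)\,.
\end{equation}
The total transverse momentum of the $\bar n$-collinear jet is balanced by soft radiation, so it is $\ord{\lambda Q}$. The thrust axis then lies within an angle $\ord\lambda$ of $n$, and replacing it by $n$ changes $\tau$ only at $\ord{\lambda^2}$. If $s$ is the squared mass of this jet, then at leading power
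\begin{equation}\label{eq:meas}
1-z=\frac s{Q^2}+\frac1Q\sum_{i\,\rm soft}k_i^-\,,\qquad
\tau=\frac s{Q^2}+\frac1Q\sum_{i\,\rm soft}\min(k_i^+,k_i^-)\,.
\end{equation}
The jet and the wide-angle soft radiation thus contribute to \emph{both} measurements. In \eq{LP} their contribution to $1-z$ is dropped.

Soft gluons decouple from the jet and from the tagged quark into the Wilson lines of \eq{Sdef}~\cite{BPS}. This step does not depend on the measurement. By \eq{meas}, the weight $e^{-N(1-z)-\nu\tau}$ is the product of $e^{-(N+\nu)s/Q^2}$ and the third weight in \eq{weights}, with $M=N+\nu$. Hence
\begin{equation}\label{eq:corner}
\sigma^h(N,\nu)\equiv\int\!\df z\,\df\tau\,e^{-N(1-z)-\nu\tau}\frac{\df^2\sigma^h}{\df z\,\df\tau}
=\sum_q\sigma_0^q\,H(Q^2)\,J(M)\,S(N,M)\,\big[D_q^h(N)+D_{\bar q}^h(N)\big]\,,
\end{equation}
up to relative corrections of order $\lambda$. All poles of $S$ are subtracted in $\overline{\rm MS}$, including the $N$-dependent collinear pole that is absorbed by the FF. For $\nu=0$ the soft function is scaleless, so $S(N,N)=1$. We then recover the known threshold factorization of the inclusive spectrum~\cite{CC,MV}.

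Next we define
\begin{equation}\label{eq:Rdef}
\cR(x)=\frac{S(N,M)}{S_T(M)\,S_c(N,M)}\,,\qquad x=\frac NM=\frac1{1+r}\,,\qquad r=\frac\nu N\,.
\end{equation}
Both \eq{corner} and the large-$N$ limit of \eq{LP}, multiplied by the FFs, are independent of $\mu$. Their ratio $\cR$ therefore depends on the scales only through $x$ and the running coupling. The two formulas describe the same cross section for $1\ll N\ll M$, so $\cR\to1$ as $x\to0$, up to terms of order $x$. Consequently, $\cR$ contains no large logarithms for $0\leq x\leq1$.

We can now obtain \eq{main} by comparing it with the two regimes. For $N\ll M$ we have $\hat z^{N-1}=z^{N-1}[1+\ord{N\tau}]$ and $\cR\to1$, so it reduces to \eq{LP}. For $N\sim M$ we have
\begin{equation}
\hat z^{N-1}e^{-M\tau}=e^{-N(1-z)-(M-N)\tau}\,[1+\ord\lambda]
\end{equation}
and $\cJ_{qj}\to\delta_{qj}S_c$, so it reduces to \eq{corner}. In between, the partonic cross section at any fixed order has an expansion in monomials $N^i/M^k$ times logarithms. Here $k\geq0$, and $i\leq k$ because the limit $N\sim M$ is only logarithmic. The leading-power formula gives all terms with $k=0$, and \eq{corner} gives all terms with $i=k$. The product in \eq{main} contains both sets, and every other monomial is at most of order $1/M$ for $N\lesssim M$.

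The calculation in app.~\ref{app:soft} gives, with $a_M=a_s(Q/\bar M)$,
\begin{equation}\label{eq:R}
\ln\cR=(\Gamma_0a_M+\Gamma_1a_M^2)\,\Phi_2(x)+a_M^2\bigg[\beta_0\Gamma_0\,\Phi_3(x)-C_F\int_0^1\frac{\df y}y\,\frac{f(y)}{1+ry}\bigg]+\ord{a_s^3}\,,
\end{equation}
where
\begin{align}
\Phi_2(x)&=\Li_2(x)+\ln x\,\ln(1-x)=\zeta_2-\Li_2(1-x)\,,\nn\\
\Phi_3(x)&=\Li_3(x)+S_{1,2}(x)+\ln(1-x)\Big\{\Li_2(x)-\zeta_2+\frac12\ln x\,\ln[x(1-x)]\Big\}\,,\label{eq:Phi23}
\end{align}
and $S_{1,2}(x)=\frac12\int_0^x\df t\,\ln^2(1-t)/t$. The function $f$ arises from correlated emissions into opposite hemispheres. With $\ell=\ln(1-y)$ and $P(y)=\Li_2(y)+\ell^2/2$, it reads
\begin{align}
f(y)&=8C_A\big[\chi(y)-3\zeta_2\,y+3(1-y)P(y)\big]+8(2T_Fn_f-C_A)\,\psi(y)\,,\nn\\
\chi(y)&=\Li_3(y)-2S_{1,2}(y)-\ell\,\big[\zeta_2+\Li_2(y)\big]\,,\nn\\
\psi(y)&=\Big(y-y^2+\frac23y^3\Big)\big[\zeta_2+P(y)\big]-\frac23P(y)-\frac23\,y(1-y)\,\ell+\frac23y^2-\frac56y\,.\label{eq:f}
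\end{align}

Counting $\alpha_s\ln N\sim\alpha_s\ln M\sim1$, N$^3$LL accuracy requires each factor in \eq{main} at two loops. Apart from $\cR$, these are known~\cite{RW,BN,BSch,Kelley,Monni}. So are the necessary anomalous dimensions~\cite{BSch,BNX,HKM,timelike}. We describe the evolution in app.~\ref{app:rg}.

\section{Analytic results for the cross section with a thrust cut}
\label{sec:res}

The quantities proposed for comparison with data in ref.~\cite{JPSW} are the moments
\begin{equation}
\int_0^1\!\df z\,z^{N-1}\frac{\df\sigma^h}{\df z}(\tau\leq\tc)=\sum_j\tilde C_j(\tc,N)\,D_j^h(N)\,.
\end{equation}
To obtain them we use the representation derived in app.~\ref{app:kernel},
\begin{equation}\label{eq:spec}
\cR=1+\int_0^1\frac{\df y}y\,\Omega(y)\,\frac N{N(1-y)+My}\,,
\end{equation}
where, through two loops and with $a_N=a_s(Q/\bar N)$,
\begin{equation}\label{eq:Omega}
\Omega(y)=-(\Gamma_0a_N+\Gamma_1a_N^2)\,\ell+a_N^2\Big\{\beta_0\Gamma_0\Big[2\Li_2(y)+3\ell\ln y-\frac32\ell^2\Big]+\Gamma_0^2\,\ell\Big[\Li_2(y)+\ell\ln y-\frac12\ell^2\Big]-C_Ff(y)\Big\}\,.
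\end{equation}
The inverse Laplace transform of the fraction in \eq{spec} is $(N/y)\,e^{-N(1-y)\tau'/y}$. It has to be convolved with $c_j(\tau,N)$, the inverse transform of \eq{LP}. Passing from moments in $\hat z$ to moments in $z$ gives a factor $(1-\tau-\tau')^{N-1}\simeq(1-\tau)^{N-1}e^{-N\tau'}$. Integrating over $\tau'\leq\tc-\tau$ yields
\begin{equation}\label{eq:cut}
\tilde C_j(\tc,N)=\int_0^{\tc}\!\df\tau\,(1-\tau)^{N-1}c_j(\tau,N)\bigg[1+\int_0^1\frac{\df y}y\,\Omega(y)\Big(1-e^{-N(\tc-\tau)/y}\Big)\bigg]\,.
\end{equation}
The resummed term of ref.~\cite{JPSW} corresponds to replacing both $(1-\tau)^{N-1}$ and the square bracket by one. That approximation has corrections of order $N\tc$, whereas those to \eq{cut} are of order $\tc$. The latter can be added from a fixed-order calculation in the usual way.

This result has the following properties, which also serve as checks.
\begin{itemize}
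\item[(a)] \emph{The endpoint is exact.} The weight in \eq{corner} equals $e^{-N(T-z)-M\tau}$. Order by order in $\alpha_s$, our result for the partonic cross section is analytic for ${\rm Re}\,N>0$ and ${\rm Re}\,M>0$ and grows at most logarithmically. Its inverse transform is therefore supported on $0\leq\tau\leq1-z$. Together with $S(N,N)=1$, this shows that for $z\geq1-\tc$ the cross section with a cut equals the inclusive threshold-resummed spectrum.

\item[(b)] \emph{The NLO result is reproduced.} In units of the Born cross section, the NLO rate for a tagged quark to fail the cut (app.~A of ref.~\cite{JPSW}) reduces for $\tc\sim1-z\ll1$ to
\begin{equation}
4C_Fa_s\,\frac{\theta(1-z-\tc)}{1-z}\Big(\ln\frac1{\tc}-\frac34\Big)\,.
\end{equation}
Its large-$N$ moment is $4C_Fa_sE_1(N\tc)[\ln(1/\tc)-3/4]$, where $E_1$ is the exponential integral. The corresponding spectrum for $\tau>0$ is
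\begin{equation}\label{eq:NLO}
\frac{4C_Fa_s}\tau\Big[e^{-N\tau}\Big(\ln\frac1\tau-\frac34\Big)+E_1(N\tau)\Big]\,.
\end{equation}
In \eq{cut}, the one-loop term of $c_q$ contributes $(4C_Fa_s/\tau)\,e^{-N\tau}(-2\ln\tau-\ln\bar N-3/4)$. The one-loop term of $\Omega$ contributes
\begin{equation}
-4C_Fa_sN\int_0^1\frac{\df y}{y^2}\,\ln(1-y)\,e^{-N\tau/y}=\frac{4C_Fa_s}\tau\Big[E_1(N\tau)+e^{-N\tau}\ln(\bar N\tau)\Big]\,.
\end{equation}
Their sum is \eq{NLO}.

\item[(c)] \emph{The two-loop thrust soft function is reproduced.} Its constant term is fixed by $\int_0^1\df y\,f(y)/y$. Our value, \eq{sT}, agrees with refs.~\cite{Kelley,Monni} in every coefficient.

\item[(d)] \emph{The leading non-global logarithm is reproduced.} Large $x$ corresponds to $T-z\ll\tau$, where radiation in the hemisphere of the hadron is restricted more strongly than in the other one. Since $f\to-16\zeta_2C_A\ln(1-y)$ as $y\to1$, the last term of \eq{R} behaves as $-(\pi^2/3)\,C_FC_A(\alpha_s/2\pi)^2\ln^2x$. This is the known coefficient for hemispheres~\cite{DS}.
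\end{itemize}
The logarithms in (d) are not resummed here. They matter for the $\tau$ spectrum very close to its endpoint. In \eq{cut} they only affect the exponentially small fraction of events that fail the cut when $N\tc\gg1$.

\section{Testing the endpoint correlations in Belle data}
\label{sec:test}

At large $N$, the hard function and the FFs cancel when \eq{corner} is divided by the inclusive moment:
\begin{equation}\label{eq:F}
F(N,\nu)=\frac{\sigma^h(N,\nu)}{\sigma^h(N,0)}=\frac{J(M)}{J(N)}\,S_T(M)\,S_c(N,M)\,\cR\Big(\frac NM\Big)\,.
\end{equation}
This ratio is the same for all light hadrons, up to corrections from the channels suppressed by $1/N$. Its N$^3$LL expression is given in \eq{Fres}. The efficiency of the cut for the $N$th moment is the inverse Laplace transform of $F/\nu$. Data with a thrust cut~\cite{Belle19} can thus be related directly to inclusive data~\cite{Belle13}, once they are integrated over transverse momentum and heavy-flavor contributions are removed.

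The structure is easiest to see at NLL. For $\nu\sim N$, \eq{Fres} reduces to
\begin{equation}\label{eq:eta}
F=\Big(1+\frac\nu N\Big)^{-\eta}\big[1+\ord{\alpha_s}\big]\,,\qquad
\eta=\int_{Q^2/\bar N^2}^{Q^2/\bar N}\frac{\df q^2}{q^2}\,\cusp[\alpha_s(q)]\,.
\end{equation}
The efficiency is then an incomplete gamma function,
\begin{equation}
\varepsilon(N,\tc)=\frac1{\Gamma(\eta)}\int_0^{N\tc}\!\df u\,u^{\eta-1}e^{-u}\,.
\end{equation}
The leading-power formula keeps only the first term of its expansion, $(N\tc)^\eta/\Gamma(1+\eta)$, which eventually exceeds one.

Suppose that the inclusive spectrum falls as $(1-z)^{b-1}$ with $b>\eta$. At NLL we may evaluate $\eta$ at $N=1/(1-z)$ and treat it as a constant. Then $\sigma^h(N,\nu)\propto N^{\eta-b}M^{-\eta}$, whose inverse is proportional to $(T-z)^{b-\eta-1}\tau^{\eta-1}$. The efficiency at fixed $z$ is therefore
\begin{equation}
\varepsilon(z,\tc)=\frac{\Gamma(b)}{\Gamma(\eta)\,\Gamma(b-\eta)}\int_0^{\tc/(1-z)}\!\df y\,y^{\eta-1}(1-y)^{b-\eta-1}\,,\qquad\tc\leq1-z\,.
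\end{equation}
It rises continuously to one at the endpoint.

A simple test at full accuracy is the mean thrust of events weighted with $z^{N-1}$, $\langle\tau\rangle_N=-\partial_\nu F|_{\nu=0}$. This lies entirely outside the range of validity of \eq{LP}. With $a_J=a_s(Q/\sqrt{\bar N})$ and the jet anomalous dimension $\gamma^J$ of app.~\ref{app:rg}, we find
\begin{align}
N\langle\tau\rangle_N={}&\eta+\gamma^J(a_J)-\beta_0C_F(7-4\zeta_2)\,a_J^2+4C_Fa_N\nn\\
&+C_Fa_N^2\Big[C_A\Big(\frac{2377}{27}-\frac43\zeta_2-36\zeta_3\Big)-T_Fn_f\Big(\frac{698}{27}+\frac{16}3\zeta_2\Big)\Big]+{\mathcal O}\Big(a_s^3,\frac1N\Big)\,,\label{eq:mean}
\end{align}
where $\eta$ is evaluated with the three-loop cusp anomalous dimension.

At $Q=10.58$ GeV the soft scale is low, and a comparison with data must include hadronization corrections of order $\Lambda_{\rm QCD}/(\tau Q)$. Ref.~\cite{JPSW} describes them by a shift in $\tau$. In our formulas such a shift should be applied at fixed $z$, not at fixed $\hat z$, so that it leaves the inclusive spectrum unchanged.

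\section{Conclusions}
\label{sec:conc}

We have extended the resummation for fragmentation with a thrust cut from $\tau\ll1-z$ to the region $\tau\sim1-z$ that is probed at B-factories. Two changes to the leading-power formula suffice: the replacement $z\to z/T$ and the soft factor $\cR$. Our two-loop calculation of $\cR$ gives the moments of the cross section at N$^3$LL for any value of $N\tc$.

As is usual in soft-collinear effective theory, the factorization rests on an identification of the leading momentum regions, which is supported here by the checks in sec.~\ref{sec:res}. We have not performed a numerical analysis. Such an analysis, including hadronization and the remaining $\ord\tau$ terms, is the next step toward a comparison with Belle data.

\appendix

\section{Soft function at two loops}
\label{app:soft}

The weight in \eq{Sdef} is a product over particles, so non-abelian exponentiation applies~\cite{webs}. Through two loops, $\ln S$ is the sum of single-gluon emission, at tree level and one loop, and the correlated part of double emission. We first evaluate these with a weight that depends only on the total emitted momentum $K$, and then add a finite correction. Splittings of this kind were used for other observables in refs.~\cite{Gangal,BMM,Abreu}.

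\emph{Inclusive part.} In $4-2\epsilon$ dimensions, boost invariance and dimensional analysis fix the distribution of $K^\pm$ in the $m$-loop term of $\ln S$ to be
\begin{equation}
{\mathcal N}_m\,\frac{\df K^+\df K^-}{(K^+K^-)^{1+\kappa}}\,,\qquad\kappa=m\epsilon\,,
\end{equation}
where ${\mathcal N}_m$ includes the bare coupling. The weight of $S_c$ depends only on $K$, so the $m$-loop term of $\ln S_c$ is ${\mathcal N}_m\Gamma(-\kappa)^2(NM/Q^2)^\kappa$. We write $\ln S_c=E(L)$ with $L=\ln[Q^2/(\bar N\bar M\mu^2)]$. Multiplying each term by its $\kappa$ is then the same as acting with $-\partial_L$.

For $S$, we replace $\sum_i\min(k_i^+,k_i^-)$ by $\min(K^+,K^-)$ and subtract the scaleless integral with $\nu=0$. Setting $\rho=K^+/K^-$ and integrating over $K^-$ gives
\begin{equation}
{\mathcal N}_m\Gamma(-2\kappa)\Big(\frac{M^2}{Q^2}\Big)^\kappa\int_0^\infty\frac{\df\rho}{\rho^{1+\kappa}}\Big\{\big[x+(1-x)\min(\rho,1)\big]^{2\kappa}-x^{2\kappa}\Big\}\,,
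\end{equation}
which converges for $0<\kappa<1/2$. After an integration by parts, this equals the $m$-loop term of $E(L_M)$, with $L_M=\ln[Q^2/(\bar M\mu)^2]$, multiplied by
\begin{align}
B(\kappa,x)&=-\kappa\,G(\kappa)\,(1-x)\int_0^1\!\df\rho\,\rho^{-\kappa}\big[x+(1-x)\rho\big]^{2\kappa-1}\,,\nn\\
G(\kappa)&=\frac{\Gamma(1-2\kappa)}{\Gamma(1-\kappa)^2}=1+\zeta_2\kappa^2+2\zeta_3\kappa^3+\dots\,.\label{eq:B}
\end{align}
The corresponding factor for $S_T$ is $B(\kappa,0)=-G$, and for $S_c(N,M)$ it is $x^\kappa$. The inclusive part of $\ln\cR$ is therefore $\Phi(-\partial_L,x)E(L_M)$, with $\Phi=B+G-x^\kappa$.

The substitution $t=x/[x+(1-x)\rho]$ gives $B=-\kappa G\,[x(1-x)]^\kappa\int_x^1\df t\,t^{-1-\kappa}(1-t)^{-\kappa}$. The same integral from $0$ to $1$ is $-1/(\kappa G)$ by analytic continuation, so
\begin{align}
\Phi&=(G-x^\kappa)\big[1-(1-x)^\kappa\big]+\kappa G\,(1-x)^\kappa\int_0^x\frac{\df t}t\Big(\frac xt\Big)^\kappa\big[(1-t)^{-\kappa}-1\big]\nn\\
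&=\kappa^2\Phi_2(x)+\kappa^3\Phi_3(x)+\ord{\kappa^4}\,,
\end{align}
with the coefficients in \eq{Phi23}. The counterterms of $E$ are linear in $L$. They are annihilated by $\Phi$, so we may use the renormalized $E$. Through two loops, its evolution equation \eqref{eq:RGE} implies
\begin{equation}
E''(L_M)=\Gamma_0a_M+\Gamma_1a_M^2\,,\qquad E'''(L_M)=-\beta_0\Gamma_0a_M^2\,,
\end{equation}
and all higher derivatives vanish. This gives the first two terms of \eq{R}.

\emph{Correction.} The replacement made above is exact unless two partons are emitted into opposite hemispheres. The correction vanishes if one of them is soft or if they are collinear, so it can be evaluated in four dimensions. Define
\begin{equation}
u=\frac{k_1^+k_2^-}{K^+K^-}\,,\qquad v=\frac{k_1^-k_2^+}{K^+K^-}\,,\qquad
\hat s=\frac{2k_1\cdot k_2}{K^+K^-}=u+v-2\sqrt{uv}\cos\phi\,.
\end{equation}
The correlated double-soft matrix element~\cite{CG} (see also ref.~\cite{BRT}), including the symmetry factor for gluons, is
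\begin{equation}
|{\mathcal A}|^2=\frac{g_s^4C_F}{(K^+K^-)^2}\bigg\{C_A\bigg[\frac{4(v-u)^2}{\hat s^2}+\frac{2(2-u-v)}{uv}\Big(\frac{u+v}{\hat s}-1\Big)-\frac8{\hat s}\bigg]+8T_Fn_f\bigg[\frac1{\hat s}-\frac{(v-u)^2}{\hat s^2}\bigg]\bigg\}\,.
\end{equation}
We take parton 1 to have the larger rapidity, $v>u$, and include a factor of two. The azimuthal averages are $\langle1/\hat s\rangle=1/(v-u)$ and $\langle1/\hat s^2\rangle=(u+v)/(v-u)^3$. The curly bracket thus averages to $4V/(v-u)$, with
\begin{equation}
V=C_A\,\frac{(2-u-v)(1-v)}v+2T_Fn_f\,(1-u-v)\,.
\end{equation}
Now set $k_2^+=pK^+$ and $k_2^-=pwK^-$, with $0<p,w<1$. Then $u=pw(1-p)$, $v=p(1-pw)$, $v-u=p(1-w)$, and
\begin{equation}\label{eq:V}
V=C_A\Big[\frac2p+\frac{1+w}{1-pw}-3\Big]+(2T_Fn_f-C_A)\big[1-2p+2p^2+(1-w)(p-2p^2)\big]\,.
\end{equation}
Each parton has phase space $\df k^+\df k^-/(16\pi^2)$ after the azimuthal average, so the emission probability is
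\begin{equation}
8C_Fa_s^2\,\frac{\df K^-}{K^-}\,\frac{\df\rho}\rho\,\df p\,\frac{\df w}{1-w}\,V\,.
\end{equation}

The true and the inclusive contributions to $Q\tau$ are $y_0K^-$ and $y_1K^-$, where
\begin{equation}
y_0=\min\{1,\,\rho,\,(1-p)\rho+pw\}\,,\qquad y_1=\min\{1,\,\rho\}\,.
\end{equation}
The difference of the two weights integrates to
\begin{equation}
\int_0^\infty\frac{\df K^-}{K^-}\Big[e^{-N(1+ry_0)K^-/Q}-e^{-N(1+ry_1)K^-/Q}\Big]=\int_{y_0}^{y_1}\!\df y\,\frac r{1+ry}\,.
\end{equation}
For $0<y<1$, the condition $y_0<y<y_1$ is equivalent to $y<\rho<(y-pw)/(1-p)$. This interval is nonempty only for $w<y$. Integrating over $\rho$, the correction to $\ln S$ becomes
\begin{equation}\label{eq:Delta}
a_s^2C_F\int_0^1\!\df y\,\frac{r\,f(y)}{1+ry}\,,\qquad
f(y)=8\int_0^y\frac{\df w}{1-w}\int_0^1\!\df p\;V\,\ln\frac{1-pw/y}{1-p}\,.
\end{equation}
The correction to $\ln S_T$ is the limit $r\to\infty$ of this expression. Their difference is the last term of \eq{R}.

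\emph{Evaluation of $f$.} We set $w=y\xi$ and expand in $y$. Expanding the logarithm in $p$ shows that
\begin{equation}
\int_0^1\!\df\xi\int_0^1\!\df p\;\xi^{k-1}p^{n-1}\ln\frac{1-p\xi}{1-p}=\frac{t_{kn}}k\,,\qquad
t_{kn}=\sum_{j\geq1}\frac1{(j+k)(j+n)}\,.
\end{equation}
In terms of the harmonic numbers $H_k=\sum_{j\leq k}1/j$ and $H_k^{(2)}=\sum_{j\leq k}1/j^2$, we have $t_{kn}=(H_k-H_n)/(k-n)$ for $k\neq n$, and $t_{kk}=\zeta_2-H_k^{(2)}$.

The coefficient of $w^{k-1}$ in $[2/p+(1+w)/(1-pw)]/(1-w)$ is $2/p+2\sum_{n=1}^{k-1}p^{n-1}+p^{k-1}$. These terms of \eq{V} therefore produce
\begin{equation}
2t_{k0}+2\sum_{n=1}^{k-1}t_{kn}+t_{kk}=\zeta_2+H_k^{(2)}\,.
\end{equation}
Here we used $\sum_{n=1}^{k-1}H_n/(k-n)=H_k^2-H_k^{(2)}$, which gives $\sum_{n=1}^{k-1}t_{kn}=H_k^{(2)}-H_k/k$. The last term of \eq{V} contributes only for $k=1$, and gives $t_{12}-2t_{13}=-1/3$. Altogether,
\begin{equation}\label{eq:series}
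f(y)=8\sum_{k\geq1}\frac{y^k}k\Big\{C_A\big[\zeta_2+H_k^{(2)}-3t_{k1}\big]+(2T_Fn_f-C_A)\Big[t_{k1}-2t_{k2}+2t_{k3}-\frac{\delta_{k1}}3\Big]\Big\}\,.
\end{equation}

The first two terms sum to $\int_0^y\df t\,[\zeta_2+\Li_2(t)/t]/(1-t)=\chi(y)$. For the others, let $I_n=\sum_{k\geq1}t_{kn}y^k/k$ and $U_n=\sum_{k\geq1}t_{kn}y^k$. The identities $nt_{kn}/k=t_{kn}-(H_k-H_n)/k$ and $t_{kn}=t_{k-1,n-1}-1/(kn)$ give
\begin{equation}
nI_n=U_n-P-H_n\ell\,,\qquad U_n=y\,(t_{0,n-1}+U_{n-1})+\frac\ell n\,,\qquad U_0=P\,.
\end{equation}
Hence
\begin{align}
I_1&=y(\zeta_2+P)-P\,,\nn\\
2I_2&=y^2(\zeta_2+P)-P-(1-y)\ell+y\,,\nn\\
3I_3&=y^3(\zeta_2+P)-P+\Big(y^2+\frac y2-\frac32\Big)\ell+y^2+\frac34y\,.
\end{align}
With $\psi=I_1-2I_2+2I_3-y/3$, this proves \eq{f}.

\emph{Integrals of $f$.} We use the standard sums $\sum_kH_k^{(2)}/k^2=7\zeta_4/4$ and $\sum_kH_k^{(2)}/[k(k+1)]=\zeta_3$, together with $\int_0^1\df y\,P/y=2\zeta_3$ and
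\begin{equation}
\int_0^1\!\df y\,y^nP=\frac1{n+1}\Big[\zeta_2+\frac12\big(H_n^2+H_n^{(2)}\big)\Big]\,.
\end{equation}
With the measure $\df y/y$, the functions $(\chi,I_1,\psi)$ integrate to $(\frac{17}4\zeta_4,\ 2\zeta_2-2\zeta_3,\ \frac{13}9\zeta_2-\frac43\zeta_3-\frac49)$. With the measure $\df y$, they integrate to $(\zeta_2+\zeta_3,\ \frac12,\ \frac5{24})$. Thus
\begin{align}
\int_0^1\frac{\df y}y\,f&=C_A\Big(\frac{32}9-\frac{536}9\zeta_2+\frac{176}3\zeta_3+34\zeta_4\Big)+T_Fn_f\Big(-\frac{64}9+\frac{208}9\zeta_2-\frac{64}3\zeta_3\Big)\,,\nn\\
\int_0^1\!\df y\,f&=C_A\Big(8\zeta_2+8\zeta_3-\frac{41}3\Big)+\frac{10}3T_Fn_f\,.\label{eq:fint}
\end{align}

For check (c) we need the two-loop constant $s_c^{(2)}$ of $\ln S_c$. At this order the direction of the Wilson lines is irrelevant~\cite{KLL}, so it is the constant of the Drell-Yan threshold soft function~\cite{Belitsky,BNX},
\begin{equation}
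s_c^{(2)}=C_FC_A\Big(\frac{2428}{81}+\frac{67}9\zeta_2-\frac{22}9\zeta_3-30\zeta_4\Big)+C_FT_Fn_f\Big(-\frac{656}{81}-\frac{20}9\zeta_2+\frac89\zeta_3\Big)\,.
\end{equation}
Our decomposition gives $\ln S_T=-G(-\partial_L)E(L_M)+a_s^2C_F\int_0^1\df y\,f/y$. Its two-loop constant is
\begin{align}
s_T^{(2)}&=-s_c^{(2)}-\zeta_2\Gamma_1-2\zeta_3\beta_0\Gamma_0+C_F\int_0^1\frac{\df y}y\,f\nn\\
&=C_FC_A\Big(-\frac{2140}{81}-\frac{871}9\zeta_2+\frac{286}9\zeta_3+84\zeta_4\Big)+C_FT_Fn_f\Big(\frac{80}{81}+\frac{308}9\zeta_2-\frac{104}9\zeta_3\Big)\,.\label{eq:sT}
\end{align}
This is the result of refs.~\cite{Kelley,Monni}, which was not used as an input.

\section{Evolution and choice of scales}
\label{app:rg}

The natural scales of $H$, $J(M)$, $\cJ_{ij}$ and $S_T$ are
\begin{equation}
\mu_H=Q\,,\qquad\mu_J=\frac Q{\sqrt{\bar M}}\,,\qquad\mu_c=\frac Q{\sqrt{\bar N\bar M}}\,,\qquad\mu_S=\frac Q{\bar M}\,.
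\end{equation}
The choice of $\mu_c$ is that of ref.~\cite{PW}. Since $\cR$ does not evolve, the evolution of \eq{main} is that of \eq{LP}. At N$^3$LL it requires the three-loop non-cusp anomalous dimensions and timelike splitting functions~\cite{BSch,BNX,timelike}, and the four-loop running coupling. The four-loop cusp anomalous dimension~\cite{HKM} is also needed, including in the large-$N$ evolution of the FFs.

For the ratio in \eq{F} we only need~\cite{BSch,BNX}
\begin{align}
\frac{\df\ln J}{\df\ln\mu}&=-2\cusp\ln\frac{\mu_J^2}{\mu^2}-2\gamma^J\,,\nn\\
\frac{\df\ln S_c}{\df\ln\mu}&=-2\cusp\ln\frac{\mu_c^2}{\mu^2}-2\gamma^W\,,\qquad
\frac{\df\ln S_T}{\df\ln\mu}=2\cusp\ln\frac{\mu_S^2}{\mu^2}+2\gamma^W\,.\label{eq:RGE}
\end{align}
Here $\gamma^J=-3C_Fa_s+\dots$ and $\gamma^W=\gamma_1^Wa_s^2+\dots$, with
\begin{equation}
\gamma_1^W=C_FC_A\Big(-\frac{808}{27}+\frac{22}3\zeta_2+28\zeta_3\Big)+C_FT_Fn_f\Big(\frac{224}{27}-\frac83\zeta_2\Big)\,.
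\end{equation}
We denote the values of $\ln J$, $\ln S_c$ and $\ln S_T$ at their natural scales by
\begin{equation}
j=C_F(7-4\zeta_2)\,a_s+j^{(2)}a_s^2\,,\qquad
s_c=2\zeta_2C_Fa_s+s_c^{(2)}a_s^2\,,\qquad
s_T=-6\zeta_2C_Fa_s+s_T^{(2)}a_s^2\,,
\end{equation}
where $j^{(2)}$ follows from ref.~\cite{BN}. Integrating \eq{RGE} from the natural scales to a common $\mu$, which cancels, gives
\begin{align}
\ln F={}&-\int_N^M\frac{\df N'}{N'}\bigg\{\int_{Q^2/(\bar N'\bar M)}^{Q^2/\bar N'}\frac{\df q^2}{q^2}\,\cusp[\alpha_s(q)]+\gamma^J\Big[\alpha_s\Big(\frac Q{\sqrt{\bar N'}}\Big)\Big]-\gamma^W\Big[\alpha_s\Big(\frac Q{\sqrt{\bar N'\bar M}}\Big)\Big]\bigg\}\nn\\
&+j(\mu_J)-j\big(Q/\sqrt{\bar N}\big)+s_c(\mu_c)+s_T(\mu_S)+\ln\cR\,.\label{eq:Fres}
\end{align}
The arguments in the second line indicate the scale of the coupling. At $M=N$ the integral vanishes and the two jet terms cancel. The remaining terms cancel at each order, because $\Phi_2(1)=\zeta_2$, $\Phi_3(1)=2\zeta_3$, and the first line of \eq{sT} holds. Thus $F(N,0)=1$.

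To obtain \eq{mean}, we apply $-\partial_r$ to \eq{Fres} at $r=0$, using $\df a_s/\df\ln\mu=-2\beta_0a_s^2+\dots$. The integral gives $\eta+\gamma^J(a_J)-\gamma_1^Wa_N^2$. The term $j$ gives $-\beta_0C_F(7-4\zeta_2)a_J^2$, and $s_c+s_T$ gives $10\zeta_2\beta_0C_Fa_N^2$. From \eq{B} we have $\Phi_2=\zeta_2-r+\dots$ and $\Phi_3=2\zeta_3-(1+\zeta_2)r+\dots$. Including the dependence of $a_M$ on $r$, the contribution of $\ln\cR$ is
\begin{equation}
\Gamma_0a_N+a_N^2\Big[\Gamma_1+\beta_0\Gamma_0(1-\zeta_2)-C_F\int_0^1\!\df y\,f\Big]\,.
\end{equation}
Adding these terms and inserting \eq{fint} gives \eq{mean}.

\section{Kernel in moment space}
\label{app:kernel}

We exponentiate \eq{R} and use $a_M=a_N(1-2\beta_0a_N\ln x)$ to obtain, through two loops,
\begin{equation}\label{eq:Rexp}
\cR=1+(\Gamma_0a_N+\Gamma_1a_N^2)\,\Phi_2+a_N^2\bigg[\beta_0\Gamma_0(\Phi_3-2\Phi_2\ln x)+\frac{\Gamma_0^2}2\Phi_2^2-C_F\int_0^1\frac{\df y}y\,\frac{f(y)}{1+ry}\bigg]\,.
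\end{equation}
By \eq{B}, each function of $x$ in this expression is analytic in $r$ away from the cut $r\leq-1$. Each vanishes as $r\to\infty$ and is at most logarithmic at $r=-1$. For any such function $X$, Cauchy's theorem gives
\begin{equation}
X(r)=\int_0^1\frac{\df y}y\,\frac{\varrho_X(y)}{1+ry}\,,\qquad
\varrho_X(y)=-\frac1\pi\,{\rm Im}\,X\Big(-\frac1y+{\rm i}0\Big)\,.
\end{equation}
On the cut, $\ln x=\ln y-\ell-{\rm i}\pi$, $\ln(1-x)=-\ell$ and $\Li_2(x)=-P(y)$, while $\Li_3(x)$ and $S_{1,2}(x)$ are real. Inserting these in \eq{Phi23} gives
\begin{align}
\varrho_{\Phi_2}&=-\ell\,,&
\varrho_{\Phi_3}&=\frac32\ell^2-\ell\ln y\,,\nn\\
\varrho_{\Phi_2\ln x}&=\frac32\ell^2-2\ell\ln y-\Li_2(y)\,,&
\varrho_{\Phi_2^2/2}&=\ell\Big[\Li_2(y)+\ell\ln y-\frac12\ell^2\Big]\,.
\end{align}
Since $1/(1+ry)=N/[N(1-y)+My]$, eqs.~\eqref{eq:spec} and \eqref{eq:Omega} follow from \eq{Rexp}.

\begin{thebibliography}{99}
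\bibitem{Belle13} Belle Collaboration, arXiv:1301.6183.
\bibitem{Belle08} Belle Collaboration, arXiv:0805.2975.
\bibitem{Belle19} Belle Collaboration, arXiv:1902.01552.
\bibitem{JPSW} A.~Jain, M.~Procura, B.~Shotwell and W.~J.~Waalewijn, arXiv:1207.4788.
\bibitem{PS} M.~Procura and I.~W.~Stewart, arXiv:0911.4980.
\bibitem{JPW} A.~Jain, M.~Procura and W.~J.~Waalewijn, arXiv:1101.4953.
\bibitem{PW} M.~Procura and W.~J.~Waalewijn, arXiv:1111.6605.
\bibitem{RW} M.~Ritzmann and W.~J.~Waalewijn, arXiv:1407.3272.
\bibitem{MRW} Y.~Makris, F.~Ringer and W.~J.~Waalewijn, arXiv:2009.11871.
\bibitem{BS} M.~Boglione and A.~Simonelli, arXiv:2306.02937.
\bibitem{DGSW} D.~D\'iaz Fern\'andez, P.~A.~Guti\'errez Garc\'ia, I.~Scimemi and W.~Waalewijn, arXiv:2607.02438.
\bibitem{KSZ} Z.-B.~Kang, D.~Y.~Shao and F.~Zhao, arXiv:2007.14425.
\bibitem{Kaufmann} T.~Kaufmann, X.~Liu, A.~Mukherjee, F.~Ringer and W.~Vogelsang, arXiv:1910.11746.
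\bibitem{Kim} C.~Kim, arXiv:2612.21579.
\bibitem{Bonino} L.~Bonino, A.~Gehrmann-De Ridder, T.~Gehrmann, A.~Huss, F.~Merlotti and G.~Stagnitto, arXiv:2602.12344.
\bibitem{PWZ} M.~Procura, W.~J.~Waalewijn and L.~Zeune, arXiv:1410.6483.
\bibitem{LWZ} G.~Lustermans, W.~J.~Waalewijn and L.~Zeune, arXiv:1605.02740.
\bibitem{LMT} G.~Lustermans, J.~K.~L.~Michel and F.~J.~Tackmann, arXiv:1908.00985.
\bibitem{BEMT} G.~Billis, M.~A.~Ebert, J.~K.~L.~Michel and F.~J.~Tackmann, arXiv:1909.00811.
\bibitem{BPS} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, hep-ph/0109045.
\bibitem{CC} M.~Cacciari and S.~Catani, hep-ph/0107138.
\bibitem{MV} S.~Moch and A.~Vogt, arXiv:0908.2746.
\bibitem{BN} T.~Becher and M.~Neubert, hep-ph/0603140.
\bibitem{BSch} T.~Becher and M.~D.~Schwartz, arXiv:0803.0342.
\bibitem{Kelley} R.~Kelley, M.~D.~Schwartz, R.~M.~Schabinger and H.~X.~Zhu, arXiv:1105.3676.
\bibitem{Monni} P.~F.~Monni, T.~Gehrmann and G.~Luisoni, arXiv:1105.4560.
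\bibitem{BNX} T.~Becher, M.~Neubert and G.~Xu, arXiv:0710.0680.
\bibitem{HKM} J.~M.~Henn, G.~P.~Korchemsky and B.~Mistlberger, arXiv:1911.10174.
\bibitem{timelike} A.~Mitov, S.~Moch and A.~Vogt, hep-ph/0604053; A.~A.~Almasy, S.~Moch and A.~Vogt, arXiv:1107.2263; H.~Chen, T.-Z.~Yang, H.~X.~Zhu and Y.~J.~Zhu, arXiv:2006.10534.
\bibitem{DS} M.~Dasgupta and G.~P.~Salam, hep-ph/0104277.
\bibitem{webs} J.~G.~M.~Gatheral, Phys.\ Lett.\ B {\bf 133}, 90 (1983); J.~Frenkel and J.~C.~Taylor, Nucl.\ Phys.\ B {\bf 246}, 231 (1984).
\bibitem{Gangal} S.~Gangal, J.~R.~Gaunt, M.~Stahlhofen and F.~J.~Tackmann, arXiv:1608.01999.
\bibitem{BMM} C.~W.~Bauer, A.~V.~Manohar and P.~F.~Monni, arXiv:2012.09213.
\bibitem{Abreu} S.~Abreu, J.~R.~Gaunt, P.~F.~Monni and R.~Szafron, arXiv:2204.02987.
\bibitem{CG} S.~Catani and M.~Grazzini, hep-ph/9908523.
\bibitem{BRT} G.~Bell, R.~Rahn and J.~Talbert, arXiv:1812.08690.
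\bibitem{KLL} D.~Kang, O.~Z.~Labun and C.~Lee, arXiv:1504.04006.
\bibitem{Belitsky} A.~V.~Belitsky, hep-ph/9808389.
\end{thebibliography}

\end{document}
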